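\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\cl{\stackrel{\mathcal{L}}{\longrightarrow}}
\def\1{\mathbf{1}}
\def\Zset{\mathbb{Z}}
\def\Rset{\mathbb{R}}
\def\Cset{\mathbb{C}}
\def\PE{\mathbb{E}}
\def\PCov{\mathrm{Cov}}
\def\calN{\mathcal{N}}
\def\limcons{\mathrm{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}

\title[A short proof of the CLT for decimated linear processes]
{A short proof of the central limit theorem for arrays of decimated linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A decimated linear process is obtained by filtering an i.i.d.\ sequence and keeping one output in every $\gamma$.
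Roueff and Taqqu showed that sums of squares of such processes are jointly asymptotically normal when $\gamma\to\infty$ and
the filters concentrate at given frequencies. We give a short, self-contained proof of their theorem and of its local
version. A weighted inequality for the decimated filter reduces the problem to a quadratic form with small operator norm,
whose characteristic function is then found from a first-order differential equation. Two hypotheses are removed, and a
constant in the limiting covariance is corrected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Take a noise sequence $\{\xi_t,\,t\in\Zset\}$, pass it through $N$ linear filters, and observe the outputs on a grid whose
mesh tends to infinity. The noise is subject to the following assumption throughout.

\medskip
\noindent\textbf{Assumption}~A.
The $\xi_t$ are real and i.i.d., with $\PE[\xi_0]=0$, $\PE[\xi_0^2]=1$ and $\PE[\xi_0^4]<\infty$.

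\begin{definition}[Roueff and Taqqu \cite{RT}]
Let $\gamma_j\to\infty$ be positive integers and let $v_{i,j}$ be real sequences in $\ell^2=\ell^2(\Zset)$. The associated
array of decimated linear processes is
\begin{equation}\label{eq:Z}
Z_{i,j,k}=\sum_{t\in\Zset}v_{i,j}(\gamma_jk-t)\,\xi_t\;,\qquad i=1,\dots,N,\quad j\geq0,\quad k\in\Zset\;.
\end{equation}
\end{definition}

Given positive integers $n_j\to\infty$, set
\begin{equation}\label{eq:S}
S_{i,j}=n_j^{-1/2}\sum_{k=0}^{n_j-1}\left(Z_{i,j,k}^2-\PE[Z_{i,j,k}^2]\right).
\end{equation}
The main theorem of~\cite{RT} gives conditions under which $(S_{1,j},\dots,S_{N,j})$ has a Gaussian limit, whatever the
relative growth of $n_j$ and $\gamma_j$. It underlies the asymptotic normality of wavelet estimators of the memory
parameter for linear processes~\cite{RTwav,Gannaz}.

The original proof approximates the array by $m$-dependent ones. We work instead with the matrix of $S_{i,j}$, viewed as a
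quadratic form in the noise. A single inequality, (\ref{eq:key}) below, shows that this matrix has a small operator norm,
that its diagonal is negligible, and that distinct frequencies decouple. A Taylor expansion in one noise variable at a time
then gives the Gaussian limit. The only limit theorem we invoke is L\'evy's continuity theorem. The argument is compared
with earlier work in Remarks~\ref{rem:original} and~\ref{rem:quadratic}.

The hypotheses are listed in Section~\ref{sec:assumptions}. The theorem and its local version are stated in
Section~\ref{sec:results}, and the limiting variance is checked on an example in Section~\ref{sec:example}. After three
lemmas in Section~\ref{sec:lemmas}, we prove the two theorems in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Main assumptions}\label{sec:assumptions}

We write $\br{x}=1+|x|$. The letter $K$ stands for a finite constant, which may change from line to line but depends
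neither on $j$ nor on the free variables of the inequality in which it appears. The Fourier series of a real sequence
$y\in\ell^2$ is
\begin{equation}\label{eq:fourier}
y^*(\lambda)=(2\pi)^{-1/2}\sum_{t\in\Zset}y(t)\,\rme^{-\rmi\lambda t}\;,\qquad\text{so that}\qquad
y^*(-\lambda)=\overline{y^*(\lambda)}\;.
\end{equation}
Pointwise statements about such functions are only needed almost everywhere. The following condition is that of~\cite{RT}.

\medskip
\noindent\textbf{Condition}~C.
\begin{enumerate}
\item[(C-1)] There are frequencies $\lambda_{i,j}\in[0,\pi)$, with limits $\lambda_{i,\infty}\in[0,\pi)$ as $j\to\infty$,
such that, for all $i,i'$ and all large $j$,
\begin{gather}
\label{eq:integer}
\gamma_j\lambda_{i,j}\in2\pi\Zset\;,\\
\label{eq:freq}
\lambda_{i,j}=0\ \text{ if }\ \lambda_{i,\infty}=0\;,\qquad
\lambda_{i,j}=\lambda_{i',j}\ \text{ if }\ \lambda_{i,\infty}=\lambda_{i',\infty}\;.
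\end{gather}
\item[(C-2)] There are $\delta>1/2$ and functions $\Phi_j:\Rset\to\Rset$ and $v^*_{i,\infty}:\Rset\to\Cset$ such that, for
all $i$,
\begin{gather}
\label{eq:bound}
|v^*_{i,j}(\lambda)|\leq K\,\gamma_j^{1/2}\,\br{\gamma_j(\lambda-\lambda_{i,j})}^{-\delta}\;,
\qquad\lambda\in[0,\pi),\ j\geq0\;,\\
\label{eq:limit}
\lim_{j\to\infty}\gamma_j^{-1/2}\,v^*_{i,j}(\lambda_{i,j}+x/\gamma_j)\,\rme^{\rmi\Phi_j(x)}=v^*_{i,\infty}(x)\;,
\qquad x\in\Rset\;.
\end{gather}
\end{enumerate}

\medskip
The limiting covariance involves the functions
\begin{equation}\label{eq:w}
P_{i,i'}(x)=v^*_{i,\infty}(x)\,\overline{v^*_{i',\infty}(x)}\;,\qquad
w^*_{i,i'}(x)=\frac12\left[P_{i,i'}(x)+\overline{P_{i,i'}(-x)}\right]
\end{equation}
and the constants
$$
\limcons_{i,i'}=\begin{cases}
0&\text{if }\lambda_{i,\infty}\neq\lambda_{i',\infty}\;,\\
1&\text{if }\lambda_{i,\infty}=\lambda_{i',\infty}=0\;,\\
2&\text{if }\lambda_{i,\infty}=\lambda_{i',\infty}>0\;.
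\end{cases}
$$

\begin{remark}
Relations~(\ref{eq:fourier}), (\ref{eq:bound}) and~(\ref{eq:limit}) give $|w^*_{i,i'}(x)|\leq K\br{x}^{-2\delta}$. As
$2\delta>1$, the series in~(\ref{eq:Gamma}) below converges to a bounded function.
\end{remark}

\section{Main results}\label{sec:results}

Convergence in law is written $\cl$, and Gaussian limits may be degenerate.

\begin{theorem}\label{thm:main}
Under Assumption~A and Condition~C, for every sequence $n_j\to\infty$,
\begin{equation}\label{eq:CLT}
(S_{1,j},\dots,S_{N,j})\cl\calN(0,\Gamma)\qquad\text{as }j\to\infty\;,
\end{equation}
where
\begin{equation}\label{eq:Gamma}
\Gamma_{i,i'}=4\pi\,\limcons_{i,i'}^2\int_{-\pi}^{\pi}\Big|\sum_{p\in\Zset}w^*_{i,i'}(x+2\pi p)\Big|^2\,\rmd x\;.
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem~1 of~\cite{RT}, with two differences. First, we do not require $\gamma_j$ to be even or $v^*_{i,\infty}$ to
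be continuous. Second, the formula for $\Gamma$ printed there has $\limcons_{i,i'}$ where~(\ref{eq:Gamma}) has
$\limcons_{i,i'}^2$. The two formulas agree unless $\lambda_{i,\infty}=\lambda_{i',\infty}>0$. In that case the square is
necessary, as Section~\ref{sec:example} shows. All our comments on~\cite{RT}, and the numbering we quote, refer to the arXiv
version of May 2008.
\end{remark}

The local version, Theorem~2 of~\cite{RT}, holds with the same two changes.

\begin{theorem}\label{thm:local}
Let $\varepsilon>0$. In Theorem~\ref{thm:main}, it is enough that~(\ref{eq:bound}) hold for those $\lambda\in[0,\pi)$ with
$|\lambda-\lambda_{i,\infty}|\leq\varepsilon$, provided that, for every $i$,
\begin{equation}\label{eq:local}
n_j^{1/2}I_{i,j}\to0\;,\quad\text{where}\quad
I_{i,j}=\int_0^\pi\1(|\lambda-\lambda_{i,\infty}|>\varepsilon)\,|v^*_{i,j}(\lambda)|^2\,\rmd\lambda\;.
\end{equation}
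\end{theorem}

\begin{remark}\label{rem:original}
The proof of Theorem~\ref{thm:main} in~\cite{RT} rests on six lemmas and three propositions. It establishes a Gaussian
limit for the process $Z_{i,j,\cdot}$, proves a central limit theorem for $m$-dependent arrays by blocking, truncates the
kernels smoothly, verifies Condition~C again for the truncated kernels, and lets $m\to\infty$. The multivariate extension
of Gannaz~\cite{Gannaz} also proceeds by $m$-dependent approximation. None of these steps occurs here.

Avoiding the truncation of the kernels also matters for the phases. Step~3 of the proof in~\cite{RT} computes the limit of
the truncated kernels with $\Phi_j$ omitted, although truncation in time is sensitive to $\Phi_j$ (see
Remark~\ref{rem:delay}). We use~(\ref{eq:limit}) only through the products $v^*_{i,j}\overline{v^*_{i',j}}$, in which the
phases cancel.
\end{remark}

\begin{remark}\label{rem:quadratic}
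Central limit theorems for quadratic forms are classical; see Rotar'~\cite{Rotar}, de Jong~\cite{deJong} and, for rates,
\cite{GT,SZ}. Proposition~\ref{prop:quadratic} below is essentially a special case of Theorem~2.1 of Bhansali, Giraitis and
Kokoszka~\cite{BGK}, which Giraitis and Koul~\cite{GK} applied to weighted sums of periodograms. We claim no novelty for
that proposition. We prove it in full by the method of Stein~\cite{Stein} and Tikhomirov~\cite{Tikhomirov}, and the two
error terms in~(\ref{eq:errors}) are those found by Chatterjee~\cite[Proposition~3.1]{Chatterjee} for random signs.

Quoting~\cite{BGK} would not by itself give a short proof of Theorem~\ref{thm:main}. One would still need an operator norm
bound and the covariance asymptotics, and the latter occupy Lemmas~1 and~3--6 of~\cite{RT}. Both are supplied here by
Lemma~\ref{lem:filter}, which applies the standard periodization inequality of Lemma~\ref{lem:sampling} to an arbitrary
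input of the filter and then specializes the input. The rescaling around $\lambda_{i,j}$ and the splitting of the kernels
in Section~\ref{sec:proof2} are taken from~\cite{RT}.
\end{remark}

\section{Application to a modulated window}\label{sec:example}

This example tests the constant in~(\ref{eq:Gamma}) and is not used in the proofs. Take standard Gaussian noise, $N=1$,
$\gamma_j=4(j+1)$, $\lambda_{1,j}=\pi/2$ and
$$
v_{1,j}(t)=(2/\gamma_j)^{1/2}\cos(\pi t/2)\,\1(0\leq t<\gamma_j)\;.
$$
The variables $Z_{1,j,k}$, $k\in\Zset$, have variance $1$ and involve disjoint blocks of the noise. They are therefore
i.i.d.\ standard normal, and $S_{1,j}\cl\calN(0,2)$.

Now let $D_j(\lambda)=\sum_{t=0}^{\gamma_j-1}\rme^{-\rmi\lambda t}$, so that
$$
v^*_{1,j}(\lambda)=(4\pi\gamma_j)^{-1/2}\left[D_j(\lambda-\pi/2)+D_j(\lambda+\pi/2)\right].
$$
Since $|D_j(\lambda)|\leq\min(\gamma_j,|\sin(\lambda/2)|^{-1})$, Condition~C holds with $\delta=1$, $\Phi_j=0$ and
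$v^*_{1,\infty}(x)=(4\pi)^{-1/2}\int_0^1\rme^{-\rmi xs}\,\rmd s$. This function is continuous and $\gamma_j$ is even, so
all the hypotheses of~\cite{RT} are met. We have
$$
w^*_{1,1}(x)=\frac{\sin^2(x/2)}{\pi x^2}\;,\qquad\sum_{p\in\Zset}w^*_{1,1}(x+2\pi p)=\frac1{4\pi}\;.
$$
Thus~(\ref{eq:Gamma}) gives $\Gamma_{1,1}=\limcons_{1,1}^2/2=2$, as it should. Without the square it would give $1$.

\begin{remark}\label{rem:delay}
The delayed kernels $v_{1,j}(t-j\gamma_j)$ satisfy Condition~C with the same limit and $\Phi_j(x)=jx$ modulo $2\pi$. For
fixed $m$, their restrictions to $|t|\leq m\gamma_j$ vanish as soon as $j>m$. A pure delay could be undone before
truncating, but Condition~C allows arbitrary phases.
\end{remark}

\section{Technical lemmas}\label{sec:lemmas}

Matrices are real and may be infinite. We write $\|A\|=(\sum_{s,t}A(s,t)^2)^{1/2}$ for the Hilbert--Schmidt norm and
$\op{A}$ for the operator norm on $\ell^2$. Recall that $\op{A}\leq\|A\|$ and $\|AB\|\leq\op{A}\|B\|$. For an integrable
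function $g$, let $\widehat g(k)=\int_\Rset g(x)\,\rme^{\rmi kx}\,\rmd x$.

\begin{lemma}\label{lem:sampling}
Let $\eta>0$. If $g:\Rset\to\Cset$ is integrable and the last integral below is finite, then
\begin{equation}\label{eq:sampling}
\sum_{k\in\Zset}|\widehat g(k)|^2=2\pi\int_{-\pi}^\pi\Big|\sum_{p\in\Zset}g(x+2\pi p)\Big|^2\rmd x
\leq K\int_\Rset|g(x)|^2\,\br{x}^{1+\eta}\,\rmd x\;,
\end{equation}
where $K$ depends only on $\eta$.
\end{lemma}

\begin{proof}
The sum $\sum_p\br{x+2\pi p}^{-1-\eta}$ is bounded in $x$. By the Cauchy--Schwarz inequality,
$|\sum_pg(x+2\pi p)|^2\leq K\sum_p|g(x+2\pi p)|^2\br{x+2\pi p}^{1+\eta}$, and integrating gives the inequality. The
equality is Parseval's identity, because $\widehat g(k)=\int_{-\pi}^\pi\sum_pg(x+2\pi p)\,\rme^{\rmi kx}\,\rmd x$.
\end{proof}

The next lemma contains everything we need from Condition~C. Introduce the decimated filter and the cross-covariances
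$$
(T_{i,j}y)(k)=\sum_{t\in\Zset}v_{i,j}(\gamma_jk-t)\,y(t)\;,\qquad
r_{i,i',j}(k)=\PCov(Z_{i,j,k},Z_{i',j,0})\;.
$$

\begin{lemma}\label{lem:filter}
Under Assumption~A and Condition~C, for all $i$ and $i'$,
\begin{enumerate}
\item[(a)] $\op{T_{i,j}}\leq K$ for all large $j$;
\item[(b)] $\theta_{i,j}:=\sup_{t\in\Zset}\sum_{k\in\Zset}v_{i,j}^2(\gamma_jk-t)\to0$ as $j\to\infty$;
\item[(c)] $r_{i,i',j}$ converges in $\ell^2$ to a sequence $r_{i,i'}$ with $2\sum_kr_{i,i'}^2(k)=\Gamma_{i,i'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be large enough for~(\ref{eq:integer}) and~(\ref{eq:freq}) to hold, and put $\eta=\delta-1/2>0$.

\smallskip\noindent\textbf{Step~1.}
Let $y\in\ell^2$ be real. Apply Parseval's identity, reduce the integral to $[0,\pi)$ by~(\ref{eq:fourier}), and substitute
$\lambda=\lambda_{i,j}+x/\gamma_j$. By~(\ref{eq:integer}), this gives
$$
(T_{i,j}y)(k)=\int_{-\pi}^\pi v^*_{i,j}(\lambda)\,y^*(\lambda)\,\rme^{\rmi\gamma_jk\lambda}\,\rmd\lambda
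=2\operatorname{Re}\widehat{g_j}(k)\;,
$$
where
\begin{equation}\label{eq:g}
g_j(x)=\gamma_j^{-1}\left[\1_{[0,\pi)}\,v^*_{i,j}\,y^*\right](\lambda_{i,j}+x/\gamma_j)\;.
\end{equation}
Now use Lemma~\ref{lem:sampling} and~(\ref{eq:bound}), and return to the variable $\lambda$. Since $1+\eta-2\delta=-\eta$,
we obtain
\begin{equation}\label{eq:key}
\sum_{k\in\Zset}(T_{i,j}y)(k)^2\leq
K\int_0^\pi|y^*(\lambda)|^2\,\br{\gamma_j(\lambda-\lambda_{i,j})}^{-\eta}\,\rmd\lambda\;.
\end{equation}

\smallskip\noindent\textbf{Step~2.}
The weight in~(\ref{eq:key}) is at most $1$, which proves~(a). It also tends to $0$ for every
$\lambda\neq\lambda_{i,\infty}$. If $y$ is the unit mass at $t$, then $|y^*|^2=1/(2\pi)$ whatever $t$ is, and~(b) follows
by dominated convergence.

For~(c), take $y(t)=v_{i',j}(-t)$, so that $T_{i,j}y=r_{i,i',j}$ and $y^*=\overline{v^*_{i',j}}$. If
$\lambda_{i,\infty}\neq\lambda_{i',\infty}$, then~(\ref{eq:key}), (\ref{eq:bound}) and dominated convergence yield
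$$
\sum_{k\in\Zset}r_{i,i',j}^2(k)\leq
K\int_\Rset\br{x}^{-2\delta}\,\br{x+\gamma_j(\lambda_{i',j}-\lambda_{i,j})}^{-\eta}\,\rmd x\to0\;,
$$
which is~(c) in this case.

\smallskip\noindent\textbf{Step~3.}
Keep the same $y$ and suppose that $\lambda_{i,\infty}=\lambda_{i',\infty}$. By~(\ref{eq:freq})--(\ref{eq:limit}), the
functions~(\ref{eq:g}) satisfy $|g_j(x)|\leq K\br{x}^{-2\delta}$ and converge pointwise. Their limit is $g=P_{i,i'}$ if the
common frequency is positive, and $g=\1_{[0,\infty)}P_{i,i'}$ if it is zero. Since $\br{x}^{1+\eta-4\delta}$ is integrable,
Lemma~\ref{lem:sampling} applied to $g_j-g$ and dominated convergence show that, in $\ell^2$,
$$
r_{i,i',j}\to2\operatorname{Re}\widehat g=\widehat G\;,\qquad\text{where}\quad G(x)=g(x)+\overline{g(-x)}\;.
$$
At a positive frequency, $G=2w^*_{i,i'}$ by~(\ref{eq:w}). At frequency zero, (\ref{eq:fourier}) and~(\ref{eq:limit}) give
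$\overline{P_{i,i'}(-x)}=P_{i,i'}(x)$, so $G=P_{i,i'}=w^*_{i,i'}$ almost everywhere. In both cases
$G=\limcons_{i,i'}w^*_{i,i'}$, and the equality in~(\ref{eq:sampling}), applied to $G$, completes the proof of~(c).
\end{proof}

The last lemma records the elementary properties of quadratic forms in the noise.

\begin{lemma}\label{lem:Q}
Under Assumption~A, for every symmetric matrix $A$ with $\|A\|<\infty$, the series
$$
Q(A)=\sum_{s,t\in\Zset}A(s,t)\left(\xi_s\xi_t-\PE[\xi_s\xi_t]\right)
$$
converges in $L^2$, and
\begin{equation}\label{eq:QL2}
\PE[Q(A)^2]\leq K\|A\|^2\;.
\end{equation}
Moreover, if $a\in\ell^2$ is real and $L=\sum_ta(t)\xi_t$, then
\begin{equation}\label{eq:square}
L^2-\PE[L^2]=Q(aa^T)\qquad\text{and}\qquad\PE[L^4]\leq K\,(\PE[L^2])^2\;.
\end{equation}
\end{lemma}

\begin{proof}
The variables $\xi_s\xi_t-\PE[\xi_s\xi_t]$, $s\leq t$, are orthogonal and have bounded variances. This gives the
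convergence and~(\ref{eq:QL2}). The identity in~(\ref{eq:square}) is clear when $a$ has finite support, and both of its
sides are continuous maps from $\ell^2$ to $L^1$. The moment bound then follows from~(\ref{eq:QL2}), as
$\|aa^T\|=\PE[L^2]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

We begin with the criterion for quadratic forms discussed in Remark~\ref{rem:quadratic}.

\begin{proposition}\label{prop:quadratic}
Under Assumption~A, let $A_j$ be symmetric matrices such that
\begin{equation}\label{eq:criterion}
\op{A_j}\to0\;,\qquad\sum_{t\in\Zset}A_j(t,t)^2\to0\;,\qquad2\|A_j\|^2\to\sigma^2<\infty\;.
\end{equation}
Then $\PE[\rme^{\rmi uQ(A_j)}]\to\rme^{-\sigma^2u^2/2}$ for every $u\in\Rset$.
\end{proposition}

\begin{proof}
Adding to $A_j$ a symmetric matrix whose Hilbert--Schmidt norm tends to $0$ affects neither~(\ref{eq:criterion}) nor,
by~(\ref{eq:QL2}), the conclusion. We may therefore assume that $A_j$ has zero diagonal and finitely many nonzero entries.

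Write $A=A_j$, $Q=Q(A)$ and $L_t=\sum_sA(t,s)\xi_s$, so that $Q=\sum_t\xi_tL_t$. We have $\PE[L_t^2]\leq\op{A}^2$ and
$\sum_t\PE[L_t^2]=\|A\|^2\leq K$. Lemma~\ref{lem:Q} thus gives
\begin{equation}\label{eq:errors}
\begin{gathered}
\sum_t\PE|L_t|^3\leq K\sum_t(\PE[L_t^2])^{3/2}\leq K\op{A}\;,\\
\PE\Big|\sum_tL_t^2-\|A\|^2\Big|=\PE|Q(A^2)|\leq K\|A^2\|\leq K\op{A}\;.
\end{gathered}
\end{equation}

For real $z$, let $\psi(z)=\PE[(\xi_0-\rmi z)\rme^{\rmi z\xi_0}]$. Because $\PE[\xi_0]=0$ and $\PE[\xi_0^2]=1$,
$$
|\psi(z)|=\left|\PE\left[\xi_0(\rme^{\rmi z\xi_0}-1-\rmi z\xi_0)\right]
-\rmi z\,\PE\left[\rme^{\rmi z\xi_0}-1\right]\right|\leq Kz^2\;.
$$
Since the diagonal of $A$ vanishes, $L_t$ and $R_t=Q-2\xi_tL_t$ do not involve $\xi_t$. Integrating first over $\xi_t$ in
the term of index $t$, we get
\begin{align*}
\PE\Big[\Big(Q-2\rmi u\sum_tL_t^2\Big)\rme^{\rmi uQ}\Big]
&=\sum_t\PE\left[L_t\,(\xi_t-2\rmi uL_t)\,\rme^{\rmi uQ}\right]\\
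&=\sum_t\PE\left[L_t\,\rme^{\rmi uR_t}\,\psi(2uL_t)\right].
\end{align*}
The last sum has modulus at most $Ku^2\sum_t\PE|L_t|^3$. By~(\ref{eq:errors}), the function
$\varphi_j(u)=\PE[\rme^{\rmi uQ}]$ therefore satisfies
$$
\left|\varphi_j'(u)+2u\|A\|^2\varphi_j(u)\right|
=\left|\PE\left[\left(Q-2\rmi u\|A\|^2\right)\rme^{\rmi uQ}\right]\right|\leq K(|u|+u^2)\,\op{A}\;.
$$
Hence the derivative of $\rme^{u^2\|A_j\|^2}\varphi_j(u)$ tends to $0$ uniformly on compact sets. This function equals $1$
at $u=0$, so it tends to $1$ for every $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V_{i,j}$ be the matrix with entries $v_{i,j}(\gamma_jk-t)$, $0\leq k<n_j$, $t\in\Zset$. It consists of $n_j$ rows of
$T_{i,j}$. By~(\ref{eq:square}),
\begin{equation}\label{eq:SQ}
S_{i,j}=Q(A_{i,j})\;,\qquad\text{where}\quad A_{i,j}=n_j^{-1/2}\,V_{i,j}^TV_{i,j}\;.
\end{equation}
The three parts of Lemma~\ref{lem:filter} correspond to the three conditions in~(\ref{eq:criterion}). By~(a),
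$\op{A_{i,j}}\leq Kn_j^{-1/2}\to0$. The diagonal entries of $A_{i,j}$ lie in $[0,n_j^{-1/2}\theta_{i,j}]$ and add up to
$n_j^{1/2}r_{i,i,j}(0)$. Since $r_{i,i,j}(0)$ converges, (b) gives
$$
\sum_{t\in\Zset}A_{i,j}(t,t)^2\leq\theta_{i,j}\,r_{i,i,j}(0)\to0\;.
$$
Finally, (c) implies that $r_{i,i',j}^2\to r_{i,i'}^2$ in $\ell^1$, whence
\begin{align*}
2\sum_{s,t\in\Zset}A_{i,j}(s,t)A_{i',j}(s,t)&=\frac2{n_j}\sum_{k,k'=0}^{n_j-1}r_{i,i',j}^2(k-k')\\
&=2\sum_{|k|<n_j}\Big(1-\frac{|k|}{n_j}\Big)\,r_{i,i',j}^2(k)\to\Gamma_{i,i'}\;.
\end{align*}
For every $\zeta\in\Rset^N$, the matrices $A_j=\sum_i\zeta_iA_{i,j}$ thus satisfy~(\ref{eq:criterion}) with
$\sigma^2=\zeta^T\Gamma\zeta$. Proposition~\ref{prop:quadratic} with $u=1$ gives
$\PE[\exp(\rmi\sum_i\zeta_iS_{i,j})]\to\exp(-\zeta^T\Gamma\zeta/2)$, and~(\ref{eq:CLT}) follows from L\'evy's continuity
theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof2}

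\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\tilde v_{i,j}$ be the real sequence whose Fourier series on $(-\pi,\pi)$ is
$v^*_{i,j}(\lambda)\,\1\big(\big||\lambda|-\lambda_{i,\infty}\big|\leq\varepsilon\big)$, and define $\tilde V_{i,j}$ and
$\tilde S_{i,j}$ from it as before. These kernels satisfy~(\ref{eq:bound}) on all of $[0,\pi)$. They also
satisfy~(\ref{eq:limit}) with the same limits, because $\lambda_{i,j}+x/\gamma_j\to\lambda_{i,\infty}$. Hence
$(\tilde S_{1,j},\dots,\tilde S_{N,j})\cl\calN(0,\Gamma)$ by Theorem~\ref{thm:main}, and $\op{\tilde V_{i,j}}\leq K$ for
large $j$ by Lemma~\ref{lem:filter}(a).

Drop the indices $i,j$ and put $\Delta=V-\tilde V$. Each row of $\Delta$ has squared norm $2I$ by Parseval's identity, so
$\|\Delta\|^2=2nI$. Since $V^TV-\tilde V^T\tilde V=\tilde V^T\Delta+\Delta^T\tilde V+\Delta^T\Delta$,
relations~(\ref{eq:SQ}) and~(\ref{eq:QL2}) give
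$$
\big(\PE[(S-\tilde S)^2]\big)^{1/2}\leq Kn^{-1/2}\left(2\op{\tilde V}\|\Delta\|+\|\Delta\|^2\right)
\leq K\big(I^{1/2}+n^{1/2}I\big)\;.
$$
The right-hand side tends to $0$ by~(\ref{eq:local}), and~(\ref{eq:CLT}) follows.
\end{proof}

\end{document}
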